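\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ccal}{\mathscr{C}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\wcal}{\mathcal{W}}
\newcommand{\fl}{(-\Delta)^\gamma}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Odd solutions and the Simons cone]{Odd solutions with respect to the Simons cone: a complete characterization of the admissible kernels}
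\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Integro-differential equation, Simons cone, maximum principle for odd functions, ultrahyperbolic operator, product formula, saddle-shaped solution}

\begin{document}

\begin{abstract}
Let $L_K$ be an integro-differential operator in $\R^{2m}$ that preserves the doubly radial functions which are odd with respect to the Simons cone $\{|x'|=|x''|\}$. On such functions it acts through a new kernel in $\{|x'|>|x''|\}$. For radial $K$, Felipe-Navarro and Sanz-Perela proved that the new kernel is positive if $K(\sqrt\tau)$ is strictly convex, and they proved the converse for $K\in C^2$.

We settle the question for all kernels, assuming neither regularity nor radial symmetry. The new kernel is nonnegative if and only if $(\Delta_{x'}-\Delta_{x''})K$ is a nonnegative measure in $\{|x'|>|x''|\}$. It is positive if and only if this measure also has full support.

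We also show that the energy estimate for odd minimizers holds for every kernel. For uniformly elliptic operators, saddle-shaped solutions exist under the above condition, and also for every radially nonincreasing kernel, convex or not. Finally, we construct a radial, uniformly elliptic kernel in the plane for which no saddle-shaped solution exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about solutions of
\begin{equation}\label{eq:main}
L_Ku=f(u)\quad\text{in }\R^{2m},\qquad L_Ku(x):=\mathrm{P.V.}\int_{\R^{2m}}\{u(x)-u(y)\}K(x-y)\d y,
\end{equation}
that change sign across the Simons cone. The natural conditions on the kernel are
\begin{equation}\label{eq:levy}
K\ge0,\qquad K(z)=K(-z),\qquad \int_{\R^{2m}}\min\{1,|z|^2\}K(z)\d z<\infty .
\end{equation}
We write $L_K\in\lcal_0$ if, for some $\gamma\in(0,1)$ and $0<\lambda\le\Lambda$, we also have
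\begin{equation}\label{eq:L0}
\lambda\, c_{2m,\gamma}|z|^{-2m-2\gamma}\le K(z)\le\Lambda\, c_{2m,\gamma}|z|^{-2m-2\gamma}.
\end{equation}
Here $c_{2m,\gamma}|z|^{-2m-2\gamma}$ is the kernel of $\fl$.

For $x=(x',x'')\in\R^m\times\R^m$ put
\[
q(x):=|x'|^2-|x''|^2,\qquad x^\star:=(x'',x'),\qquad \Box:=\Delta_{x'}-\Delta_{x''}.
\]
The Simons cone is $\ccal=\{q=0\}$, and its two sides are $\ocal=\{q>0\}$ and $\ical=\{q<0\}$. A function is \emph{doubly radial} if it is invariant under $O(m)^2=O(m)\times O(m)$. Such a function $w$ is \emph{odd} if $w(x^\star)=-w(x)$. We call a kernel \emph{invariant} if it is doubly radial and $K(z^\star)=K(z)$. Invariance is exactly what is needed for $L_K$ to preserve doubly radial odd functions (Remark~\ref{rem:invariant}).

Following Felipe-Navarro and Sanz-Perela \cite{FS1}, we average an invariant kernel with respect to the Haar measure and set
\[
\overline K(x,y):=\fint_{O(m)^2}K(x-Ry)\d R,\qquad D_K(x,y):=\overline K(x,y)-\overline K(x,y^\star).
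\]
If $w$ is doubly radial and odd, the change $y\mapsto y^\star$ in $\ical$ gives, for $x\in\ocal$,
\begin{equation}\label{eq:odd}
L_Kw(x)=\int_\ocal\{w(x)-w(y)\}D_K(x,y)\d y+2w(x)\int_\ical K(x-y)\d y .
\end{equation}
The ellipticity of $L_K$ on odd functions thus depends on the sign of $D_K$ in $\ocal\times\ocal$.

The main result of \cite{FS1}, Theorem~1.1 there, treats radial kernels $K(|z|)$. It states that $D_K>0$ if $K(\sqrt\tau)$ is strictly convex, and that the converse holds if $K\in C^2$. Rougher kernels were left open in \cite[Remark~2.6]{FS1}, and nonradial kernels were not treated. Our first theorem removes both restrictions.

\begin{theorem}\label{th:main}
Let $m\ge1$ and let $K\in L^1_{\rm loc}(\R^{2m}\setminus\{0\})$ be an invariant kernel.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\overline K(x,y)\ge\overline K(x,y^\star)$ for almost every $(x,y)\in\ocal\times\ocal$ if and only if
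\begin{equation}\label{eq:box}
\Box K\ge0\quad\text{in }\ocal\text{, in the sense of distributions.}
\end{equation}
\item $\overline K(x,y)>\overline K(x,y^\star)$ for almost every $(x,y)\in\ocal\times\ocal$ if and only if \eqref{eq:box} holds and $\Box K$ does not vanish identically in any nonempty open subset of $\ocal$.
\end{enumerate}
If $K$ is continuous outside the origin, then in both statements the inequality holds for every pair $x,y\in\ocal$ lying in different $O(m)^2$-orbits.
\end{theorem}

For radial kernels the criterion becomes convexity.

\begin{corollary}\label{cor:radial}
Let $K\in L^1_{\rm loc}((0,\infty))$ and consider the kernel $K(|z|)$ in $\R^{2m}$. Then $D_K\ge0$ a.e.\ in $\ocal\times\ocal$ if and only if $K(\sqrt\tau)$ agrees a.e.\ with a convex function. Moreover, $D_K>0$ a.e.\ if and only if that function is strictly convex.
\end{corollary}

In particular, positivity fails for the undecided example in \cite[Remark~2.6]{FS1}. On the other hand, radial symmetry is not necessary. With $a=m+\gamma$ and $b>-1$, consider the kernels of class $\lcal_0$
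\begin{equation}\label{eq:example}
K(z)=|z|^{-2a}\big(1+b\,\theta(z)\big),\qquad \theta(z)=4|z'|^2|z''|^2|z|^{-4}.
\end{equation}
A computation gives $\Box K=4q(z)|z|^{-2a-4}\{a(a+1)-2mb+b(a+2)(a+3)\theta\}$, and $\theta$ ranges over $[0,1)$ in $\ocal$. Hence $D_K>0$ precisely when
\[
-\frac{a(a+1)}{(a+2)(a+3)-2m}\le b\le\frac{a(a+1)}{2m}.
\]

Theorem~\ref{th:main} is proved in Section~\ref{sec:kernel}. The argument of \cite{FS1} compares values of $K(\sqrt{\cdot})$ and is confined to radial kernels. We show instead that $2m\,D_K(x,y)/(q(x)q(y))$ is an average of $\Box K/q$ with respect to a probability measure (Lemma~\ref{lem:formula}). When $\Box K=0$, this is \'Asgeirsson's mean value theorem \cite{As}. The measure comes from a product formula for a determinant of Bessel functions. That formula is not new. It follows from the matrix integrals of Harish-Chandra \cite{HC} and Berezin--Karpelevich \cite{BK}, and from R\"osler's continuation in the dimension \cite{Ro}. What is new is its link with $D_K$, the treatment of rough kernels, and the criterion for strict positivity.

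For functions that are odd across a hyperplane, the corresponding condition is monotonicity of $K$ in the normal direction; see Jarohs and Weth \cite{JW}. In that setting, Dipierro, Kwa\'snicki, Thompson and Valdinoci \cite{DKTV} use Bochner's relation to pass to a space with two more dimensions. Our formula is in the same spirit, with four more dimensions when $m$ is even.

Condition \eqref{eq:box} also characterizes the maximum principle. The proof that positivity of $D_K$ implies it is that of \cite[Proposition~1.2]{FS1}.

\begin{proposition}\label{prop:mp}
Let $K>0$ be invariant and satisfy \eqref{eq:levy}. Then \eqref{eq:box} is equivalent to the following property. If $\Omega\subset\ocal$ is bounded and open, and $u\in C^2(\R^{2m})\cap L^\infty(\R^{2m})$ is doubly radial and odd, with $L_Ku\ge0$ in $\Omega$ and $u\ge0$ in $\ocal\setminus\Omega$, then $u\ge0$ in $\Omega$.
\end{proposition}

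We now consider the nonlinear problem. Let $f=-G'$, where
\begin{equation}\label{eq:G}
G\in C^2(\R)\text{ is even and }G\ge G(\pm1)=0.
\end{equation}
The energy associated with \eqref{eq:main} is
\[
\ecal(w,\Omega):=\frac14\iint_{\R^{4m}\setminus(\R^{2m}\setminus\Omega)^2}|w(x)-w(y)|^2K(x-y)\d x\d y+\int_\Omega G(w)\d x .
\]
A \emph{doubly radial odd minimizer in $B_R$} minimizes $\ecal(\cdot,B_R)$ among the doubly radial odd functions in $L^2$ that have finite energy and vanish outside $B_R$. The energy of these minimizers is estimated in \cite[Theorem~1.3]{FS1} for radial kernels in $\lcal_0$ with $K(\sqrt\tau)$ strictly convex. None of these assumptions is needed.

\begin{theorem}\label{th:energy}
Let $K\not\equiv0$ satisfy \eqref{eq:levy} and let $G$ satisfy \eqref{eq:G}. If $S\ge2$, $R>S+4$, and $u$ is a doubly radial odd minimizer in $B_R$, then $|u|\le1$ and
\[
\ecal(u,B_S)\le C_m\,S^{2m-1}\Big(\|G\|_{C^1([-1,1])}+\int_{\R^{2m}}\min\{|z|^2,|z|,S\}K(z)\d z\Big).
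\]
\end{theorem}

Under the upper bound in \eqref{eq:L0} alone, this gives the rates $S^{2m-2\gamma}$, $S^{2m-1}\log S$ and $S^{2m-1}$ for $\gamma<1/2$, $\gamma=1/2$ and $\gamma>1/2$, respectively. They are the rates found by Savin and Valdinoci \cite{SV} for minimizers without symmetry constraints.

For $L_K\in\lcal_0$, every bounded weak solution of \eqref{eq:main} belongs to $C^{2\gamma+\alpha}(\R^{2m})$ for some $\alpha>0$ and satisfies the equation pointwise; see \cite[Section~2.1]{FS2}. A bounded solution is \emph{saddle-shaped} if it is doubly radial, odd, and positive in $\ocal$. The two existence proofs in \cite{FS1,FS2} both rely on the convexity of $K(\sqrt\tau)$. We prove existence under either of two weaker conditions.

\begin{theorem}\label{th:existence}
Let $m\ge1$, let $G$ satisfy \eqref{eq:G} and $G(0)>0$, and let $L_K\in\lcal_0$ have an invariant kernel. Assume that one of the following holds:
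\begin{enumerate}[label=\textup{(\Alph*)}]
\item $K$ is nonincreasing in $|z'|$;
\item $K$ satisfies \eqref{eq:box}.
\end{enumerate}
Then \eqref{eq:main} has a saddle-shaped solution $u$ with $|u|<1$. In case \textup{(A)}, $u$ is strictly increasing in $|x'|$ and strictly decreasing in $|x''|$.
\end{theorem}

Case (A) includes every radially nonincreasing kernel in $\lcal_0$, so it yields saddle-shaped solutions for operators that have no maximum principle for odd functions. Case (B) is not contained in case (A), as \eqref{eq:example} shows for $a/4<b\le a(a+1)/(2m)$. One might hope that existence requires no condition on $K$ at all. This is false.

\begin{theorem}\label{th:counter}
Let $m=1$ and $\gamma\in(0,1)$. There exist an odd integer $N\ge3$ and constants $c_1,c_2>0$ such that, for
\[
K(z)=c_1|z|^{-2-2\gamma}+c_2|z|^4e^{-|z|^2},
\]
the equation $L_Ku=u-u^N$ has no saddle-shaped solution in $\R^2$.
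\end{theorem}

This kernel is radial, smooth outside the origin, and of class $\lcal_0$. The nonlinearity satisfies the hypotheses of both \cite{FS1} and \cite{FS2}. We do not know whether such examples exist for $m\ge2$.

For the Laplacian, saddle-shaped solutions were studied by Dang, Fife and Peletier \cite{DFP} in the plane and by Cabr\'e and Terra \cite{CT1,CT2} in all even dimensions. For the fractional Laplacian, see \cite{Ci,FS0}. Monotonicity in $|x'|$ is known for these two operators as a property of an already constructed solution, whereas here it drives the construction. Uniqueness is proved in \cite{FS2} for radial kernels with $K(\sqrt\tau)$ strictly convex and $f$ strictly concave in $(0,1)$. Recently, Lee and Sarnataro \cite{LS} proved that the saddle-shaped solution of the classical Allen--Cahn equation is a minimizer for $2m\ge8$, and del Pino and Wei \cite{dPW} proved that the Simons cone minimizes the fractional perimeter in $\R^8$. We do not address uniqueness or minimality.

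The plan is the following. Section~\ref{sec:kernel} contains the proofs of Theorem~\ref{th:main}, Corollary~\ref{cor:radial} and Proposition~\ref{prop:mp}. Theorems~\ref{th:energy}, \ref{th:existence} and \ref{th:counter} are proved in Sections~\ref{sec:energy}, \ref{sec:existence} and \ref{sec:counter}, respectively. Appendix~\ref{app} deals with the product formula.

\section{Invariant operators acting on doubly radial odd functions}\label{sec:kernel}

We write $[x]:=(|x'|,|x''|)$ and $\wcal:=\{a\in\R^2:a_1\ge a_2\ge0\}$, and we put $q(a):=a_1^2-a_2^2$ also for $a\in\R^2$.

\begin{remark}\label{rem:invariant}
Let $K$ satisfy \eqref{eq:levy}, and let $\sigma(\xi)=\int(1-\cos\xi\cdot z)K(z)\d z$ be the symbol of $L_K$. Suppose that $L_K$ maps $q(x)e^{-|x|^2}$ to a doubly radial odd function. Taking Fourier transforms, $\sigma(\xi)q(\xi)e^{-|\xi|^2/4}$ is doubly radial and odd. Hence $\sigma$ is invariant. By uniqueness in the L\'evy--Khintchine formula, so is $K$, up to a null set.
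\end{remark}

\subsection{An integral formula for the kernel $D_K$}

Let
\[
j(r):=\fint_{\mathbb S^{m-1}}e^{ir\omega_1}\d\omega=\sum_{k\ge0}\frac{(-r^2/4)^k}{k!\,(m/2)_k},
\]
where $(\cdot)_k$ is the rising factorial. For $a,\eta\in\R^2$ define
\[
d(a,\eta):=j(a_1\eta_1)j(a_2\eta_2)-j(a_2\eta_1)j(a_1\eta_2),\qquad
\Phi_\eta(a):=-2m\,\frac{d(a,\eta)}{q(a)q(\eta)} .
\]
The power series shows that $\Phi$ is entire, is symmetric in $a_1^2,a_2^2$, and satisfies $\Phi_\eta(0)=1$. The function $j(\sqrt\tau)$ is bounded and Lipschitz in $[0,\infty)$, and therefore
\begin{equation}\label{eq:Phibound}
|q(\eta)\Phi_\eta(a)|\le C|\eta|^2 .
\end{equation}
The next result is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:product}
Let $m\ge1$. There are probability measures $\mu_{a,b}$ on $\wcal$, for $a,b\in\wcal$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
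\item $\Phi_\eta(a)\Phi_\eta(b)=\int\Phi_\eta\d\mu_{a,b}$ for every $\eta\in\R^2$.
\item Every $z\in\supp\mu_{a,b}$ satisfies $|z|\ge|a-b|$ and $|z-a|\le|b|$.
\item If $a^0,b^0\in\wcal$ satisfy $q(a^0)>0$ and $q(b^0)>0$, then there are a nonempty open set $U\subset\{z_1>z_2>0\}$ and $c>0$ such that $\mu_{a,b}\ge c\d z$ in $U$ for all $(a,b)$ close to $(a^0,b^0)$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:formula}
Let $K\in C_c^\infty(\R^{2m})$ be invariant, of any sign. There is a continuous function $T_K$ on $\wcal$ such that $\Box K(z)=q(z)T_K([z])$ in $\ocal$, and
\begin{equation}\label{eq:formula}
D_K(x,y)=\frac{q(x)q(y)}{2m}\int_\wcal T_K\d\mu_{[x],[y]}\qquad\text{for all }x,y\in\ocal .
\end{equation}
\end{lemma}

\begin{proof}
Write $K(z)=\int k(\xi)e^{iz\cdot\xi}\d\xi$, where $k$ is an invariant Schwartz function. The average of $e^{iz\cdot R\xi}$ over $O(m)^2$ is $E(z,\xi):=j(|z'||\xi'|)\,j(|z''||\xi''|)$. Moreover,
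\[
E(z,\xi)-E(z^\star,\xi)=E(z,\xi)-E(z,\xi^\star)=d([z],[\xi]),
\]
and this function is odd in $\xi$. We have $\overline K(x,y)=\int k\,E(x,\xi)E(y,\xi)\d\xi$. Symmetrizing under $\xi\mapsto\xi^\star$, we obtain
\begin{align*}
D_K(x,y)&=\frac12\int k(\xi)\,d([x],[\xi])\,d([y],[\xi])\d\xi\\
&=\frac{q(x)q(y)}{8m^2}\int k(\xi)q(\xi)^2\,\Phi_{[\xi]}([x])\,\Phi_{[\xi]}([y])\d\xi .
\end{align*}
In the same way,
\[
\Box K(z)=-\frac12\int k(\xi)q(\xi)\,d([z],[\xi])\d\xi=\frac{q(z)}{4m}\int k(\xi)q(\xi)^2\,\Phi_{[\xi]}([z])\d\xi .
\]
Thus $T_K(a)=\frac1{4m}\int k\,q^2\,\Phi_{[\xi]}(a)\d\xi$, which is continuous by \eqref{eq:Phibound}. Formula \eqref{eq:formula} follows from Proposition~\ref{prop:product}(i) and Fubini's theorem.
\end{proof}

For $x,y\in\ocal$ and $R\in O(m)^2$, both $|x-Ry|$ and $|x-Ry^\star|$ lie between $|[x]-[y]|$ and $|x|+|y|$. By Proposition~\ref{prop:product}(ii), so does $|z|$ on the support of $\mu_{[x],[y]}$. Multiplying by a radial cutoff, we see that \eqref{eq:formula} remains true for any invariant $K$ that is smooth near this closed annulus.

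For a smooth radial kernel $K(z)=h(|z|^2)$ we have
\begin{equation}\label{eq:radialbox}
\Box K(z)=4q(z)\,h''(|z|^2).
\end{equation}

\subsection{Necessary and sufficient conditions for positivity}

Condition \eqref{eq:box} concerns only the open set $\ocal$. We first extend it to test functions whose support meets the cone. This is possible because $\ccal$ is characteristic for $\Box$.

\begin{lemma}\label{lem:cone}
Let $K\in L^1_{\rm loc}(\R^{2m}\setminus\{0\})$ be invariant and satisfy \eqref{eq:box}. If $\varphi\in C_c^\infty(\R^{2m}\setminus\{0\})$ is doubly radial, odd, and nonnegative in $\ocal$, then $\int K\,\Box\varphi\ge0$.
\end{lemma}

\begin{proof}
Since $\varphi=0$ on $\ccal$ and $\nabla q\ne0$ outside the origin, we can write $\varphi=qv$ with $v\in C_c^\infty(\R^{2m}\setminus\{0\})$. Let $\chi\ge0$ be smooth and even, equal to $0$ near $0$ and to $1$ outside $[-1,1]$. Put $F(\tau)=\tau\chi(\tau/\delta)$. The function $F(q)v$ is odd, is nonnegative in $\ocal$, and vanishes near $\ccal$. Hence
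\[
\int K\,\Box(F(q)v)=2\int_\ocal K\,\Box(F(q)v)\ge0.
\]
On the other hand,
\[
\Box(F(q)v)=F(q)\,\Box v+4F'(q)\,x\cdot\nabla v+4\{qF''(q)+mF'(q)\}v .
\]
The functions $F'(\tau)$ and $\tau F''(\tau)$ are bounded uniformly in $\delta$. As $\delta\to0$, the right-hand side therefore converges boundedly to $\Box\varphi$ outside $\ccal$. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: necessity in \textup{(i)}.}
Let $0\le\varphi\in C_c^\infty(\ocal)$. For small $y$,
\[
\int\varphi(x)D_K(x,y)\d x=\int K(z)\fint_{O(m)^2}\{\varphi(z+Ry)-\varphi(z+Ry^\star)\}\d R\d z .
\]
The right-hand side is continuous in $y$. It is nonnegative for almost every small $y\in\ocal$, and hence for all of them. Take $y=(te,0)$ with $|e|=1$. By Taylor's formula, the right-hand side equals $\frac{t^2}{2m}\int K\,\Box\varphi+O(t^4)$. Letting $t\to0$ gives \eqref{eq:box}.

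In the remaining steps we assume \eqref{eq:box}. We denote by $\nu$ the nonnegative Radon measure $\Box K$ in $\ocal$.

\emph{Step 2: a regularization that preserves \eqref{eq:box}.}
Choose a mollifier $\rho(z)=h(|z|^2)$ with $h\ge0$ smooth, convex, and zero in $[1,\infty)$. Let $\rho_\varepsilon=\varepsilon^{-2m}\rho(\cdot/\varepsilon)$. By \eqref{eq:formula} and \eqref{eq:radialbox}, $D_{\rho_\varepsilon}\ge0$ in $\ocal\times\ocal$.

Let $\varphi$ be as in Lemma~\ref{lem:cone} and supported in $\{|z|>\varepsilon\}$. Then
\[
\rho_\varepsilon*\varphi(x)=\int_\ocal D_{\rho_\varepsilon}(x,y)\varphi(y)\d y\ge0\qquad\text{for }x\in\ocal,
\]
so the lemma also applies to $\rho_\varepsilon*\varphi$. The kernel $K_\varepsilon:=K*\rho_\varepsilon$ is smooth and invariant in $\{|z|>\varepsilon\}$, and
\[
2\int_\ocal\varphi\,\Box K_\varepsilon=\int K\,\Box(\rho_\varepsilon*\varphi)\ge0 .
\]
Consequently, $\Box K_\varepsilon\ge0$ in $\ocal\cap\{|z|>\varepsilon\}$.

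\emph{Step 3: sufficiency in \textup{(i)} and \textup{(ii)}.}
Fix $x_0,y_0\in\ocal$ with $[x_0]\ne[y_0]$, and let $\mathcal N$ be a small neighborhood of $(x_0,y_0)$. For small $\varepsilon$, formula \eqref{eq:formula} applies to $K_\varepsilon$ in $\mathcal N$, and Step~2 gives $D_{K_\varepsilon}\ge0$ there. Since $K_\varepsilon\to K$ in $L^1_{\rm loc}(\R^{2m}\setminus\{0\})$, we have $D_{K_\varepsilon}\to D_K$ in $L^1(\mathcal N)$. Thus $D_K\ge0$ a.e.\ in $\mathcal N$. The pairs with $[x]=[y]$ form a null set, so (i) is proved.

Assume in addition that $\nu$ has full support. Take $U$ from Proposition~\ref{prop:product}(iii) at $([x_0],[y_0])$, and shrink $\mathcal N$ accordingly. Fix a doubly radial $\zeta\in C_c^\infty(\{z:[z]\in U\})$ with $\zeta\ge0$ and $\zeta\not\equiv0$. Since $T_{K_\varepsilon}\ge0$, formula \eqref{eq:formula} gives
\[
D_{K_\varepsilon}(x,y)\ge c\int\zeta\,\Box K_\varepsilon\qquad\text{in }\mathcal N,
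\]
with $c>0$ independent of $\varepsilon$. In the limit, $D_K\ge c\int\zeta\d\nu>0$ a.e.\ in $\mathcal N$.

If $K$ is continuous outside the origin, then $D_K$ is continuous in $\mathcal N$. Both lower bounds then hold at $(x_0,y_0)$.

\emph{Step 4: necessity in \textup{(ii)}.}
Suppose that $\nu$ vanishes in a nonempty open set. By invariance, it vanishes in a set of the form $\{z:|[z]-[x_0]|<4\delta\}\subset\ocal$. For $\varepsilon<\delta$ we then have $\Box K_\varepsilon=0$ in $\{|[z]-[x_0]|<3\delta\}$. By \eqref{eq:formula} and Proposition~\ref{prop:product}(ii), $D_{K_\varepsilon}(x,y)=0$ whenever $x,y\in\ocal$, $|x-x_0|<\delta$ and $|y|<\delta$. Therefore $D_K=0$ on a set of positive measure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radial}]
Let $h(\tau)=K(\sqrt\tau)$. The map $z\mapsto|z|^2$ is a submersion from $\ocal$ onto $(0,\infty)$, so \eqref{eq:radialbox} holds in $\ocal$ in the sense of distributions. Hence \eqref{eq:box} is equivalent to $h''\ge0$, that is, to $h$ being a.e.\ equal to a convex function. Likewise, $\Box K$ vanishes in some open subset of $\ocal$ if and only if this function is affine in some interval.
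\end{proof}

\subsection{Maximum principles for doubly radial odd functions}

We will use \eqref{eq:odd} only at points $x$ where $L_Kw(x)$ is defined and $w$ attains its minimum over $\ocal$. At such a point the integrand of $L_Kw(x)$ has a sign near $x$. The principal value is then an absolutely convergent integral, which justifies the averaging in \eqref{eq:odd}.

\begin{lemma}\label{lem:pointwise}
Let $K$ be invariant and satisfy \eqref{eq:levy} and \eqref{eq:box}. For every $x\in\ocal$ we have $D_K(x,\cdot)\ge0$ a.e.\ in $\ocal$. If $L_K\in\lcal_0$, then also $D_K(x,\cdot)>0$ in a neighborhood of $x$.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c(\ocal)$ be doubly radial, and extend it oddly. Outside $\supp\varphi$, the function $\int_\ocal D_K(\cdot,y)\varphi(y)\d y=K*\varphi$ is continuous. By Theorem~\ref{th:main} it is nonnegative at almost every point of $\ocal\setminus\supp\varphi$, and so at every point. This proves the first claim.

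The orbit of $x$ has dimension at most $2m-2$. Hence the set $\{R:|x-Rx|\le\delta\}$ has Haar measure at least $c_x\delta^{2m-2}$ for small $\delta$. Taking $\delta=|x-y|$, the lower bound in \eqref{eq:L0} gives $\overline K(x,y)\ge c_x'|x-y|^{-2-2\gamma}$. The upper bound gives $\overline K(x,y^\star)\le C\dist(x,\ccal)^{-2m-2\gamma}$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mp}]
Assume \eqref{eq:box}. If $u$ were negative somewhere in $\Omega$, it would attain a negative minimum over $\ocal$ at some $x\in\Omega$. Then \eqref{eq:odd} and Lemma~\ref{lem:pointwise} would give $L_Ku(x)<0$, a contradiction.

Suppose now that \eqref{eq:box} fails. By Theorem~\ref{th:main}, $D_K<0$ on a set of positive measure. We can therefore find a doubly radial $0\le v\in C_c^\infty(\ocal)$ and a point $x_0\in\ocal\setminus\supp v$ such that, after extending $v$ oddly,
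\[
L_Kv(x_0)=-\int_\ocal D_K(x_0,y)v(y)\d y>0 .
\]
Then $v=0$ and $L_Kv\ge c>0$ in a bounded $O(m)^2$-invariant neighborhood $\Omega\subset\ocal$ of $x_0$. Take a doubly radial $\zeta\in C_c^\infty(\Omega)$ with $\zeta(x_0)=1$, and extend it oddly. For small $\delta>0$, the function $u=v-\delta\zeta$ satisfies the hypotheses of the maximum principle, but $u(x_0)<0$.
\end{proof}

\section{An energy estimate for doubly radial odd minimizers}\label{sec:energy}

As in \cite{SV,FS1}, we compare $u$ with a function whose transition region has measure $O(S^{2m-1})$. We build the competitor by interpolation rather than by taking a minimum. A Caccioppoli inequality then replaces all information on the sign and regularity of $u$. We will use the doubly radial, odd, $1$-Lipschitz function
\begin{equation}\label{eq:Psi}
\Psi(x):=\max\big\{-1,\min\{1,(|x'|-|x''|)/\sqrt2\}\big\},
\end{equation}
which equals $\pm1$ where $\dist(x,\ccal)\ge1$.

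\begin{proof}[Proof of Theorem~\ref{th:energy}]
Let $M$ be the quantity in parentheses in the statement, and let $C$ denote constants that depend only on $m$.

The truncation $\bar u=\max\{-1,\min\{1,u\}\}$ is doubly radial and odd, and $G(\bar u)\le G(u)$. With $\phi=u-\bar u$ we have
\[
|u(x)-u(y)|=|\bar u(x)-\bar u(y)|+|\phi(x)-\phi(y)|.
\]
By minimality, $\phi(\cdot+z)=\phi$ for almost every $z$ with $K(z)>0$. Since $\phi$ has compact support, $\phi=0$. Thus $|u|\le1$.

Let $A=B_{S+2}\setminus B_S$. Take a radial $1$-Lipschitz function $0\le\zeta\le1$ that equals $1$ in $A$ and vanishes outside $B_{S+3}\setminus B_{S-1}$. We use the variation $u-t\zeta^2u$ and the identity
\[
\{u(x)-u(y)\}\{\zeta^2u(x)-\zeta^2u(y)\}=|\zeta u(x)-\zeta u(y)|^2-u(x)u(y)|\zeta(x)-\zeta(y)|^2 .
\]
They give
\begin{align*}
\iint|\zeta u(x)-\zeta u(y)|^2K(x-y)&\le\iint|\zeta(x)-\zeta(y)|^2K(x-y)+2\int\zeta^2|f(u)|\\
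&\le CMS^{2m-1}.
\end{align*}
For $x\in A$ we have $|u(x)-u(y)|\le|\zeta u(x)-\zeta u(y)|+|\zeta(x)-\zeta(y)|$. Hence
\begin{equation}\label{eq:cacc}
\int_A\int_{\R^{2m}}|u(x)-u(y)|^2K(x-y)\d y\d x\le CMS^{2m-1}.
\end{equation}

Now let $0\le\eta\le1$ be radial and $1$-Lipschitz, equal to $1$ in $B_{S+1}$ and to $0$ outside $B_{S+2}$. Set $w=\eta\Psi+(1-\eta)u$. This is an admissible competitor that agrees with $u$ outside $B_{S+2}$. Therefore
\[
\ecal(u,B_S)\le\ecal(w,B_{S+2})\le\frac12\int_{B_{S+2}}\int_{\R^{2m}}|w(x)-w(y)|^2K(x-y)\d y\d x+\int_{B_{S+2}}G(w).
\]
Since $|w(x)-w(y)|\le|u(x)-u(y)|+4\min\{1,|x-y|\}$, estimate \eqref{eq:cacc} bounds the contribution of $x\in A$ to the double integral by $CMS^{2m-1}$.

If $x\in B_S$, then $w(x)=w(x+z)=\pm1$ unless $\dist(x,\ccal\cup\partial B_S)\le|z|+1$. The exceptional points form a set of measure at most $CS^{2m-1}\min\{|z|+1,S\}$. In addition, $|w(x)-w(x+z)|\le|z|$ when $|z|\le1$. It follows that
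\[
\int_{B_S}|w(x)-w(x+z)|^2\d x\le CS^{2m-1}\min\{|z|^2,|z|,S\},
\]
and we integrate this against $K(z)$. Finally, in $B_{S+2}$ the function $G(w)$ vanishes outside a set of measure at most $CS^{2m-1}$.
\end{proof}

\section{Existence of saddle-shaped solutions: fixed point method}\label{sec:existence}

In this section the hypotheses of Theorem~\ref{th:existence} are in force. Fix $\kappa>\max_{[-1,1]}|f'|$. Since $f$ is odd and $f(1)=0$, the function
\[
g(\theta):=\theta+f(\theta)/\kappa
\]
is an odd, increasing, Lipschitz bijection of $[-1,1]$. We will find a fixed point of the composition of $g$ with $\kappa(L_K+\kappa)^{-1}$ in a convex set of functions that are nonnegative in $\ocal$.

\subsection{The resolvent}

Let $\sigma$ be the symbol of $L_K$, and let $p_t$ be the probability measure with Fourier transform $e^{-t\sigma}$. By \eqref{eq:L0}, $p_t$ is the convolution of the heat kernel of $\lambda\fl$ with another probability measure. Hence
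\[
r:=\kappa\int_0^\infty e^{-\kappa t}p_t\d t
\]
is a positive invariant probability density. Its Fourier transform is $\kappa/(\kappa+\sigma)$, so $(L_K+\kappa)(r*v)=\kappa v$ in the sense of distributions for every bounded $v$.

Let $0\le\alpha<\min\{1,2-2\gamma\}$, and read $C^0$ as $L^\infty$. The factorization of $p_t$ and scaling give $\|D^2p_t*v\|_{L^\infty}\le Ct^{-(2-\alpha)/(2\gamma)}\|v\|_{C^\alpha}$. The second differences of $r*v$ with step $h$ are therefore bounded by
\[
C\|v\|_{C^\alpha}\int_0^\infty\min\{|h|^\alpha,|h|^2t^{-(2-\alpha)/(2\gamma)}\}\d t=C'\|v\|_{C^\alpha}|h|^{2\gamma+\alpha}.
\]
Thus $v\mapsto r*v$ maps $L^\infty$ boundedly into a H\"older space. If $v$ is bounded and globally H\"older continuous, then $r*v\in C^{2\gamma+\alpha}(\R^{2m})$ for some $\alpha>0$, and its equation holds pointwise.

We treat cases (A) and (B) together, as follows.
\begin{itemize}
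\item In case (A), we fix $c>0$ and let $H=\{x_1>c\}$, where $x_1$ is the first coordinate of $x'$. We denote by $x^c$ the reflection of $x$ across $\partial H$, and we call $w$ \emph{antisymmetric} if $w(x^c)=-w(x)$.
\item In case (B), we let $H=\ocal$, and \emph{antisymmetric} means doubly radial and odd.
\end{itemize}

\begin{lemma}\label{lem:resolvent}
Let $w$ be bounded, continuous, antisymmetric, and nonnegative in $H$. Then $r*w\ge0$ in $H$. If $w$ is also globally H\"older continuous, then either $r*w>0$ in $H$ or $r*w\equiv0$.
\end{lemma}

\begin{proof}
The function $u=r*w$ is antisymmetric. If it is regular enough and attains its minimum over $H$ at $x\in H$, then
\begin{equation}\label{eq:H}
L_Ku(x)=\int_H\{u(x)-u(y)\}D(x,y)\d y+2u(x)\int_{\R^{2m}\setminus H}K(x-y)\d y .
\end{equation}
Here $D=D_K$ in case (B), and $D(x,y)=K(x-y)-K(x-y^c)$ in case (A), as in \cite{JW}. In both cases $D(x,\cdot)\ge0$ a.e.\ in $H$, and $D(x,\cdot)>0$ near $x$. This follows from Lemma~\ref{lem:pointwise} in case (B), and from monotonicity and \eqref{eq:L0} in case (A).

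If $w\in C_c^\infty$, then $u$ is smooth and tends to zero at infinity. At a negative minimum in $H$, \eqref{eq:H} would give $\kappa w=L_Ku+\kappa u<0$, which is false. Thus $u\ge0$ in $H$. The general case follows by bounded pointwise approximation of $w$.

Let now $w$ be H\"older continuous, and suppose that $u(x)=0$ at some $x\in H$. Then
\[
0\le L_Ku(x)=-\int_Hu(y)D(x,y)\d y,
\]
so $u$ vanishes near $x$. The zero set of $u$ is thus open and closed in $H$. The set $H$ is connected, except in case (B) with $m=1$. In that case its two components are exchanged by $x\mapsto-x$, which preserves $u$.
\end{proof}

\subsection{A compactly supported barrier}

The next lemma will keep the fixed point away from zero.

\begin{lemma}\label{lem:barrier}
Let $0<\varepsilon<G(0)/\kappa$. For some ball $B=B_\rho$ there is a measurable function $\underline v:\R^{2m}\to[0,1]$, not a.e.\ zero, such that
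\[
\underline v=\mathbf 1_B\;g\big((r*\underline v-\varepsilon)_+\big).
\]
\end{lemma}

\begin{proof}
Define $v_0=\mathbf 1_B$ and $v_{k+1}=\mathbf 1_B\,g((r*v_k-\varepsilon)_+)$. The iteration preserves order and $v_1\le v_0$. Hence $v_k$ decreases to a solution $\underline v$ of the equation.

To see that $\underline v$ is nontrivial, let $\Gamma(\theta)=\int_0^\theta g^{-1}$ and
\[
\mathcal J(v):=\int_B\Big\{\Gamma(v)+\varepsilon v-\frac12\,v\,(r*v)\Big\}.
\]
For $x\in B$, the value $v_{k+1}(x)$ minimizes $\theta\mapsto\Gamma(\theta)+(\varepsilon-r*v_k(x))\theta$ over $[0,1]$. With $e=v_k-v_{k+1}\ge0$, we deduce that
\[
\mathcal J(v_{k+1})-\mathcal J(v_k)\le-\frac12\int_Be\,(r*e)\le0.
\]
Thus $\mathcal J(\underline v)\le\mathcal J(v_0)$. Since $\Gamma(1)=1-\int_0^1g=\frac12-G(0)/\kappa$, we have
\[
\mathcal J(v_0)/|B|\to\varepsilon-G(0)/\kappa<0\qquad\text{as }\rho\to\infty .
\]
For large $\rho$ this gives $\mathcal J(\underline v)<0=\mathcal J(0)$.
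\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem~\ref{th:existence}]
Let $\mathcal M$ be the set of continuous, doubly radial, odd functions $v:\R^{2m}\to[-1,1]$ that are nondecreasing in $|x'|$ in case (A), and nonnegative in $\ocal$ in case (B). In case (A) these functions are also nonnegative in $\ocal$, since they vanish on $\ccal$.

A doubly radial $v$ is nondecreasing in $|x'|$ if and only if $v(x)\ge v(x^c)$ whenever $x_1>c>0$. We apply Lemma~\ref{lem:resolvent} to $v(x)-v(x^c)$ in case (A), and to $v$ in case (B). It shows that $v\mapsto r*v$ preserves $\mathcal M$. Therefore so does
\[
\mathcal Tv:=g(r*v).
\]

Take $\varepsilon$, $\rho$ and $\underline v$ from Lemma~\ref{lem:barrier}. Choose $\ell\ge1$ with $\int_{|z|\ge\ell}r\le\varepsilon$, and then $x_0\in\ocal$ with $\dist(x_0,\ccal)\ge\rho+\ell$. Define
\[
\mathcal S:=\{v\in\mathcal M: v\ge\underline v(\cdot-x_0)\text{ in }\ocal\}.
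\]
This set is convex and closed under locally uniform convergence. It contains the function $\Psi$ of \eqref{eq:Psi}.

Let $v\in\mathcal S$ and $x\in B_\rho(x_0)$. Since $v\ge-1$ in $\ical$, we have
\[
r*v(x)\ge r*\underline v(x-x_0)-\varepsilon .
\]
Moreover $r*v(x)\ge0$, because $r*v\in\mathcal M$. Hence $\mathcal Tv(x)\ge\underline v(x-x_0)$. This proves that $\mathcal T(\mathcal S)\subset\mathcal S$.

The map $\mathcal T$ is continuous by dominated convergence. Its image is bounded in a H\"older norm, and so it is relatively compact for locally uniform convergence. The Schauder--Tychonoff theorem provides $v\in\mathcal S$ with $v=\mathcal Tv$.

Set $u=r*v\in\mathcal M$. Then $v=g(u)$ is globally H\"older continuous, so $u\in C^{2\gamma+\alpha}(\R^{2m})$ and
\[
L_Ku+\kappa u=\kappa g(u)=\kappa u+f(u).
\]
The barrier ensures that $u\not\equiv0$. Since $r>0$ and $v(0)=0$, we have $|u|<1$.

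In case (B), Lemma~\ref{lem:resolvent} gives $u>0$ in $\ocal$. In case (A), it shows that for each $c>0$ either $u(x)>u(x^c)$ in $\{x_1>c\}$, or $u(x)\equiv u(x^c)$. In the second event $u$ is even about both $x_1=0$ and $x_1=c$, and so it is periodic in $x_1$. By monotonicity $u$ is then independent of $|x'|$, and oddness forces $u\equiv0$, which is false. Thus $u$ is strictly increasing in $|x'|$. It follows that $u$ is strictly decreasing in $|x''|$ and positive in $\ocal$.
\end{proof}

\section{An equation without saddle-shaped solutions}\label{sec:counter}

Let $m=1$ and rotate the plane by $\pi/4$. Then $\ocal=\{x_1x_2>0\}$, and doubly radial odd functions become odd in each of $x_1$ and $x_2$. Let $Q=(0,\infty)^2$, and consider the probability density
\[
J(z):=\frac1{2\pi}|z|^4e^{-|z|^2}.
\]
We have $J(0)=0$ and
\begin{equation}\label{eq:J12}
\partial_{12}J(z)=\frac2\pi\,z_1z_2\,(|z|^4-4|z|^2+2)\,e^{-|z|^2}.
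\end{equation}
The function
\[
w_\infty(x):=\big(J*\sign(x_1x_2)\big)(x)=4\int_0^{x_1}\!\!\int_0^{x_2}J
\]
is positive in $\ocal$, but it is degenerate at the origin: $\partial_{12}w_\infty(0)=0$. The counterexample exploits this degeneracy. We first construct a test function.

\begin{lemma}\label{lem:test}
For small $a>0$, the function $\psi=x_1x_2e^{-a|x|^2}$ satisfies $J*\psi\ge\frac34\psi$ and $\fl\psi\le C\psi$ in $\ocal$.
\end{lemma}

\begin{proof}
Convolving two Gaussians and applying $\partial_{12}$, we find that
\[
e^{-b|\cdot|^2}*\psi=\pi x_1x_2F(b),\qquad F(b):=\frac{b^2}{(a+b)^3}\exp\Big(-\frac{ab}{a+b}|x|^2\Big).
\]
In particular, $e^{t\Delta}\psi\ge(1+4at)^{-3}\psi$ in $\ocal$. The bound for $\fl\psi$ now follows from the formula $\fl\psi=c_\gamma\int_0^\infty(\psi-e^{t\Delta}\psi)\,t^{-1-\gamma}\d t$.

Next, $J*\psi=\frac12x_1x_2F''(1)$. For $a\le1/2$ we have
\[
(\log F)'(1)\le2-\frac3{1+a}\le0,\qquad(\log F)''(1)\ge-2+\frac3{(1+a)^2}.
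\]
Hence, in $\ocal$,
\[
J*\psi\ge\frac1{2(1+a)^3}\Big\{\Big(2-\frac3{1+a}\Big)^2-2+\frac3{(1+a)^2}\Big\}\psi
\]
for small $a$. The coefficient tends to $1$ as $a\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
For integers $k\ge4$, let
\[
g_k(\theta):=\max\{-1,\min\{1,k\theta\}\},\qquad \beta_k(u):=\frac uk+\Big(1-\frac1k\Big)u^{N_k}.
\]
For fixed $k$, $\beta_k^{-1}\to g_k$ uniformly in $[-1,1]$ as the odd exponent tends to infinity. We fix an odd $N_k\ge3$ such that $|\beta_k^{-1}-g_k|\le k^{-4}/2$ in $[-1,1]$. For $\varepsilon_k\in(0,1/k)$, to be chosen in Step~1, consider
\begin{equation}\label{eq:k}
\varepsilon_k\fl u+\beta_k(u)=J*u\qquad\text{in }\R^2.
\end{equation}
This is the equation $L_Ku=u-u^{N_k}$ for $K=(1-1/k)^{-1}(\varepsilon_kc_{2,\gamma}|z|^{-2-2\gamma}+J)$.

Suppose that \eqref{eq:k} has a saddle-shaped solution $u_k$ for infinitely many $k$, and set $w_k:=J*u_k$. We will reach a contradiction. The constants $c,C>0$ below do not depend on $k$.

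\emph{Step 1: we have $|u_k|\le1$ and, if $\varepsilon_k$ is small enough,}
\begin{equation}\label{eq:approx}
|u_k-g_k(w_k)|\le k^{-4}\qquad\text{in }\R^2 .
\end{equation}
For every $v\in C^{2\gamma+\alpha}(\R^2)$ there are points $x_i$ with $v(x_i)\to\sup v$ and $\liminf\fl v(x_i)\ge0$. To find them, add a small smooth bump to $v$ near an almost maximum point. Applied to the odd function $u_k$, this gives
\begin{equation}\label{eq:sup}
\beta_k(\sup u_k)\le\sup w_k\le\sup u_k .
\end{equation}
Hence $|u_k|\le1$, and each derivative of $w_k$ is bounded independently of $k$.

The function $\tilde u=\beta_k^{-1}(w_k)$ therefore satisfies $|\fl\tilde u|\le C_k$, where $C_k$ depends only on $k$, $N_k$ and $\gamma$. Moreover,
\[
\varepsilon_k\fl(u_k-\tilde u)+\beta_k(u_k)-\beta_k(\tilde u)=-\varepsilon_k\fl\tilde u .
\]
Since $\beta_k'\ge1/k$, the same argument applied to $u_k-\tilde u$ gives $|u_k-\tilde u|\le kC_k\varepsilon_k$. We choose $\varepsilon_k$ so that $kC_k\varepsilon_k\le k^{-4}/2$.

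\emph{Step 2: $\sup w_k>1/4$ for large $k$.}
We multiply \eqref{eq:k} by the function $\psi$ of Lemma~\ref{lem:test} and integrate. By symmetry, for large $k$,
\[
\int_\ocal\beta_k(u_k)\psi=\int_\ocal u_k\{J*\psi-\varepsilon_k\fl\psi\}>\frac12\int_\ocal u_k\psi .
\]
At some point of $\ocal$ we thus have $u_k/2<\beta_k(u_k)\le u_k/4+u_k^3$. At that point $u_k>1/2$, and so $\beta_k(u_k)>1/4$. The claim follows from \eqref{eq:sup}.

\emph{Step 3: $w_k\to w_\infty$ in $C^2_{\rm loc}(\R^2)$.}
Let $y_k\in\R^2$ be any sequence. Along a subsequence, $u_k(y_k+\cdot)$ converges weakly-$*$ in $L^\infty$ to some $u$, and $w_k(y_k+\cdot)\to w:=J*u$ in $C^2_{\rm loc}$. The function $w$ is real analytic, so either $w\equiv0$ or $w\ne0$ a.e.

In the second case, \eqref{eq:approx} gives $|u_k(y_k+\cdot)|\to1$ a.e. Since $u_k$ has the sign of $x_1x_2$, it follows that $(w_k-w_\infty)(y_k+\cdot)\to0$ in $C^2_{\rm loc}$.

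Let $\Theta_k(y)=\max_{\overline B_1(y)}|w_k|$ and $c_0=\frac12\min\{\frac14,w_\infty(\frac12,\frac12)\}$. Note that $\max_{\overline B_1(y)}|w_\infty|\ge2c_0$ for every $y$. By the dichotomy above, along the subsequence either $\Theta_k(y_k)\to0$ or $\liminf\Theta_k(y_k)\ge2c_0$. Since the sequence $y_k$ is arbitrary, for large $k$ the continuous function $\Theta_k$ never takes the value $c_0$. By Step~2, $\Theta_k>c_0$ everywhere. For $y_k=0$ the case $w\equiv0$ is therefore excluded, and the claim follows.

\emph{Step 4: the contradiction.}
Let $s_k:=\partial_{12}w_k(0)$ and $e_k:=1-u_k$, so that $0\le e_k\le1$ in $Q$. Since $\int_Q\partial_{12}J=J(0)=0$, we have
\begin{equation}\label{eq:sk}
s_k=4\int_Qu_k\,\partial_{12}J=-4\int_Qe_k\,\partial_{12}J .
\end{equation}
Since $w_k$ is odd in each variable, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|w_k(x)-s_kx_1x_2|\le C|x|^4 .
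\end{equation}
From $u_k>0$ and \eqref{eq:approx} we get $w_k\ge-k^{-5}$ in $Q$. Evaluating \eqref{eq:taylor} at $x=(1/k,1/k)$, we deduce that $s_k\ge-Ck^{-2}$.

By \eqref{eq:J12}, $\partial_{12}J\ge0$ in $Q$ outside the set
\[
A=Q\cap\{2-\sqrt2\le|z|^2\le2+\sqrt2\},
\]
and $\partial_{12}J\ge cz_1z_2$ in $Q\cap B_{1/2}$. The quotient $w_k(z)/(z_1z_2)$ is the mean of $\partial_{12}w_k$ over $[0,z_1]\times[0,z_2]$. By Step~3, it converges uniformly in $A$ to the corresponding mean of $4J$, which is bounded below in $A$ by a positive constant. Thus $w_k\ge cz_1z_2$ in $A$ for large $k$.

By \eqref{eq:approx}, $e_k\le k^{-4}$ in $A$ except where $z_1z_2\le C/k$. This part of $A$ has area at most $C/k$, and $|\partial_{12}J|\le C/k$ on it. Hence $\int_Ae_k|\partial_{12}J|\le Ck^{-2}$, and \eqref{eq:sk} yields
\[
-Ck^{-2}\le s_k\le Ck^{-2}-c\int_{Q\cap B_{1/2}}e_k\,z_1z_2\d z .
\]
Consequently,
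\begin{equation}\label{eq:small}
|s_k|\le Ck^{-2}\qquad\text{and}\qquad\int_{Q\cap B_{1/2}}e_k\,z_1z_2\d z\le Ck^{-2}.
\end{equation}

Fix a small $\delta>0$. For large $k$, \eqref{eq:taylor} and \eqref{eq:small} give $kw_k\le C/k+C\delta^4\le1/2$ in the ball of radius $\delta k^{-1/4}$. By \eqref{eq:approx}, $e_k\ge1/4$ in the part of this ball that lies in $Q$. The integral in \eqref{eq:small} is then at least $c\delta^4k^{-1}$, which is impossible for large $k$.
\end{proof}

\appendix

\section{The product formula}\label{app}

Here we prove Proposition~\ref{prop:product}. We quote two classical integrals, in which $\d U$ and $\d V$ are Haar probability measures. In both, the constant in front of the determinant is fixed by the value $1$ at $a=0$.

\smallskip\noindent
\emph{The Harish-Chandra integral} \cite{HC} (see \cite{Mc} for the explicit forms). Let $m=1$ and $n=4$, or $m=3$ and $n=5$. Then $j(r)$ is $\cos r$ or $(\sin r)/r$, respectively. Let $A(a)$ be the real antisymmetric $n\times n$ matrix with diagonal blocks $\left(\begin{smallmatrix}0&a_i\\-a_i&0\end{smallmatrix}\right)$, $i=1,2$, and zeros elsewhere. Then
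\begin{equation}\label{eq:HC}
\Phi_\eta(a)=\int_{O(n)}\exp\Big(\frac i2\tr\big(A(\eta)^TUA(a)U^T\big)\Big)\d U .
\end{equation}

\smallskip\noindent
\emph{The Berezin--Karpelevich integral} \cite{BK,GW}. Let $m$ be even and $p=m/2+1$. Let $A(a)$ be the complex $p\times2$ matrix with diagonal entries $a_1,a_2$ and zeros elsewhere. Then
\begin{equation}\label{eq:BK}
\Phi_\eta(a)=\int_{U(p)}\int_{U(2)}\exp\big(i\operatorname{Re}\tr(A(\eta)^*UA(a)V)\big)\d V\d U .
\end{equation}

\smallskip
We also use Mirsky's inequality \cite{Mi}. For two matrices of the same size, the Euclidean distance between their ordered vectors of singular values is at most the Hilbert--Schmidt norm of their difference.

\begin{proof}[Proof of Proposition~\ref{prop:product}]
\emph{Construction and proof of \textup{(i)}.}
In \eqref{eq:HC} and \eqref{eq:BK}, a compact group acts by isometries on a Euclidean space of matrices. Each orbit contains exactly one $A(a)$ with $a\in\wcal$, and $\Phi_\eta(a)$ is the Fourier transform at $A(\eta)$ of the uniform measure on this orbit.

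Let $B$ be uniformly distributed on the orbit of $A(b)$. Define $Z\in\wcal$ by requiring that $A(a)+B$ lie in the orbit of $A(Z)$, and let $\mu_{a,b}$ be the law of $Z$. The Fourier transform of a convolution is the product of the Fourier transforms, and (i) follows. This covers $m=1$, $m=3$, and all even $m$.

For odd $m\ge5$ we use R\"osler's product formula \cite{Ro}, whose derivation we recall. If $p\ge4$ is an integer, the upper left $2\times2$ block $W$ of a Haar distributed $U\in U(p)$ has density
\begin{equation}\label{eq:ball}
c_p\det(I-W^*W)^{p-4}\qquad\text{in }\{W\in\C^{2\times2}:\|W\|<1\}.
\end{equation}
Moreover, $Z$ is the vector of singular values of the $4\times2$ matrix
\begin{equation}\label{eq:model}
\begin{pmatrix}\diag(a)\\0\end{pmatrix}+\begin{pmatrix}W\\(I-W^*W)^{1/2}\end{pmatrix}\diag(b)\,V,
\end{equation}
since this matrix and $A(a)+UA(b)V$ have the same Gram matrix. The entries of the Gram matrix are polynomials in $a$, $b$, and the real and imaginary parts of $W$ and $V$. Formulas \eqref{eq:ball} and \eqref{eq:model} define a probability measure $\mu_{a,b}$ for every real $p>3$. We use them with $p=m/2+1\ge7/2$.

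Expand both sides of (i) in powers of $\eta$, regarding $m=2p-2$ as a real parameter. The coefficients of $\Phi_\eta(Z)$ are polynomials in $Z_1^2+Z_2^2$ and $Z_1^2Z_2^2$, with coefficients that are rational in $p$. The moments of \eqref{eq:ball} are also rational in $p$. Indeed, after averaging over $U(2)\times U(2)$ they become moments of the squared singular values of $W$. These have density proportional to $(t_1-t_2)^2(1-t_1)^{p-4}(1-t_2)^{p-4}$ in $(0,1)^2$, so the moments reduce to beta integrals. Each coefficient of (i) is therefore an identity between rational functions of $p$. It holds for all integers $p\ge4$, and hence for all $p>3$.

\emph{Proof of \textup{(ii)}.}
In every case, $Z$ lists the singular values of a sum $A+B$, where $A$ and $B$ have singular values $a$ and $b$. In the antisymmetric case each value appears twice, with an extra zero when $n=5$. Mirsky's inequality for the pair $A+B$, $A$ gives $|Z-a|\le|b|$. For the pair $A$, $-B$ it gives $|a-b|\le|Z|$.

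\emph{Proof of \textup{(iii)}.}
Put $a_\pm=a_1^0\pm a_2^0>0$ and $b_\pm=b_1^0\pm b_2^0>0$. We claim that in each model there is a smooth family of parameters, indexed by two angles $\theta_\pm$, along which
\begin{equation}\label{eq:family}
\{Z_1+Z_2,\;Z_1-Z_2\}=\big\{|a_++e^{i\theta_+}b_+|,\;|a_-+e^{i\theta_-}b_-|\big\}.
\end{equation}

In the antisymmetric case, use the splitting $\mathfrak{so}(4)=\R^3\oplus\R^3$. With a suitable normalization, the two components of $A(a^0)$ have lengths $a_+$ and $a_-$. The group $SO(4)$ rotates the two components independently, and \eqref{eq:family} follows.

In the other cases, take $W$ and $V$ to be real planar rotations, and take $U=\diag(W,I)$ in \eqref{eq:BK}. A real $2\times2$ matrix acts on $\C$ as $\zeta\mapsto(\omega_+\zeta+\omega_-\bar\zeta)/2$, and its singular values are $\big||\omega_+|\pm|\omega_-|\big|/2$. For $\diag(a^0)$ we have $\omega_\pm=a_\pm$. For $W\diag(b^0)V$ we have $\omega_\pm=e^{i\theta_\pm}b_\pm$, where $\theta_\pm$ are the sum and the difference of the two angles. This proves the claim.

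By \eqref{eq:family}, the map from the parameters to $Z$ is a submersion at some point where $Z_1>Z_2>0$. In the model \eqref{eq:model}, this point lies on the boundary of the ball in \eqref{eq:ball}. However, $Z_1^2+Z_2^2$ and $Z_1^2Z_2^2$ are polynomials in the parameters, so the same property holds at nearby interior points.

In all cases we thus have a submersion point near which the parameters have a smooth positive density, and near which $Z$ also depends smoothly on $(a,b)$. The implicit function theorem gives (iii).
\end{proof}

\end{document}
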